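\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{examples}[lemma]{Examples}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\square$\vskip 4mm}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\End}{{\rm End}}
\newcommand{\AR}{{\cal A}(R)}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}
\title{A short proof of the structure theorem for\\
Frobenius algebras and separable algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Caenepeel, Ion and Militaru described the finitely generated
projective Frobenius and separable algebras over a commutative ring as
the algebras $\AR$ attached to normalized solutions of the equation
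$R^{12}R^{23}=R^{23}R^{13}=R^{13}R^{12}$. We give a short proof that
starts from the definitions and treats the two classes at once. The
equation says that the map $a\mapsto a\cdot R-R\cdot a$ kills both
tensor factors of $R$, and an algebra is recovered from its solution by
cancelling a central tensor. We also show that an intermediate statement
in the original proof fails over general rings, and we give a corrected
form of it.
\end{abstract}

\section{Introduction}
Frobenius algebras and separable algebras have a common feature: each
carries a tensor $e\in A\ot A$ with $a\cdot e=e\cdot a$ for all $a\in A$,
and the two notions differ only in the way $e$ is normalized. For
separable algebras this is one of the usual definitions (\cite{DI}). For
Frobenius algebras it is the classical description by dual bases, which
Abrams \cite{Ab} expressed in the language of coalgebras. Beidar, Fong
and Stolin \cite[Lemma 3.6]{BFS} found that the tensor of a Frobenius
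algebra satisfies
\begin{equation}\label{FS}
R^{12}R^{23}=R^{23}R^{13}=R^{13}R^{12}.
\end{equation}
Caenepeel, Ion and Militaru \cite{CIM} named (\ref{FS}) the FS-equation
and attached an algebra $\AR$ to each solution. Their main result
\cite[Theorem 4.3]{CIM} states that a finitely generated projective
algebra is Frobenius, or separable, exactly when it is isomorphic to
$\AR$ for a suitably normalized solution $R$.\footnote{Theorem numbers of
\cite{CIM} are those quoted in \cite{ACM}; 4.1 and 4.3 become 5.1 and 5.3
when the introduction is counted as a section. Our comparisons and
corrections refer to the arXiv text of \cite{CIM}. We have not checked
them against the journal version or against \cite{CMZ}.}
The equation is studied further in \cite[Chapter 8]{CMZ}, and its
set-theoretic version in \cite{ACM}.

In this note we simplify the proof of this theorem, over an arbitrary
commutative ring. Two ideas are kept from \cite{CIM}: the solution
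attached to $A$ is the image of $e$ in the regular representation, and
$\AR$ is a kernel, so that flatness can be applied to it. The differences
are the following.
\begin{enumerate}
\item[1)] In \cite{CIM}, the isomorphism $A\cong\AR$ is obtained by
computing its inverse, once with the Frobenius functional and once with
the multiplication. We replace both computations by one cancellation. It
uses only that $e\cdot a=0$ forces $a=0$, and so it also applies to
algebras that are neither Frobenius nor separable.
\item[2)] One pair of identities, (\ref{key}) below, serves both
implications. No separate verification of the FS-equation is needed.
\item[3)] In \cite{CIM}, the tensor of a Frobenius algebra is reached
through Frobenius functors, Morita's theorem on induction and
coinduction, and a coalgebra structure on $A$. We use only the
isomorphism $A\ot A\cong{\rm Hom}_k(A^*,A)$.
\item[4)] The converse implication rests in \cite{CIM} on Theorem 4.1 of
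that paper, according to which every solution in a flat algebra lies in
$\AR\ot\AR$. This is true over a field, but false in general. We use
instead the flatness of $\AR$ itself, which the hypotheses of the
structure theorem provide at no cost.
\end{enumerate}

The note is organized as follows. Section~\ref{prel} recalls the
definitions and Section~\ref{eqn} rewrites the FS-equation. The proof of
the structure theorem (Theorem~\ref{main}) is completed in
Section~\ref{str}. Section~\ref{flat} is not needed for that proof. It
contains the counterexamples announced in 4), and shows when the flatness
of $\AR$ is automatic.

\section{Preliminaries}\label{prel}
Throughout, $k$ is a commutative ring, algebras are associative unital
$k$-algebras, $\ot=\ot_k$, $M^*={\rm Hom}_k(M,k)$, and $I$ denotes an
identity map. For an algebra $A$, $a\in A$ and
$e=\sum e^1\ot e^2\in A\ot A$, we write
$$a\cdot e=\sum ae^1\ot e^2,\qquad e\cdot a=\sum e^1\ot e^2a,$$
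and call $e$ {\sl central} if $a\cdot e=e\cdot a$ for all $a$. The two
normalizing conditions, the second of which involves some $\eps\in A^*$,
are
\begin{gather}
\sum e^1e^2=1,\tag{S}\\
\sum\eps(e^1)e^2=\sum e^1\eps(e^2)=1.\tag{F}
\end{gather}
$A$ is {\sl separable} if some central $e$ satisfies (S). $A$ is
{\sl Frobenius} if it is finitely generated projective over $k$ and
$A\cong A^*$ as left $A$-modules, where $(a\cdot g)(x)=g(xa)$. The next
lemma is classical.

\begin{lemma}\label{pair}
A finitely generated projective algebra $A$ is Frobenius if and only if
{\rm (F)} holds for some central $e\in A\ot A$ and some $\eps\in A^*$.
\end{lemma}

\begin{proof}
The $A$-linear maps $A\to A^*$ are the maps $\varphi(a)=a\cdot\eps$ with
$\eps\in A^*$. The $k$-linear maps $A^*\to A$ correspond bijectively to
the tensors $e$, by $\theta(g)=\sum e^1g(e^2)$, and $\theta$ is
$A$-linear exactly when $e$ is central. In that case
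$$\theta\varphi(a)=a\sum e^1\eps(e^2),\qquad
(\varphi\theta(g))(x)=\sum\eps(xe^1)g(e^2)
=g\Bigl(\sum\eps(e^1)e^2x\Bigr).$$
As $A^*$ separates the points of $A$, (F) holds if and only if $\varphi$
and $\theta$ are mutually inverse.
\end{proof}

\section{The FS-equation}\label{eqn}
Let $E$ be an algebra and $R=\sum_i x_i\ot y_i\in E\ot E$. Put
$R^{12}=\sum_i x_i\ot y_i\ot1$, $R^{13}=\sum_i x_i\ot1\ot y_i$ and
$R^{23}=\sum_i 1\ot x_i\ot y_i$.

\begin{definition}{\rm (\cite{CIM})}
A solution $R$ of {\rm (\ref{FS})} solves the separability equation if it
satisfies {\rm (S)}, and the Frobenius equation if it satisfies {\rm (F)}
for some $\eps\in E^*$. For any $R\in E\ot E$, the subalgebra $\AR$ of
$E$ is the kernel of
$$d:\ E\to E\ot E,\qquad d(a)=a\cdot R-R\cdot a.$$
\end{definition}

Applying $d$ to either factor of $R$, we find
\begin{equation}\label{key}
\begin{aligned}
(d\ot I)(R)&=\sum_{i,j}(x_jx_i\ot y_i-x_i\ot y_ix_j)\ot y_j
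 =R^{13}R^{12}-R^{12}R^{23},\\
(I\ot d)(R)&=\sum_{i,j}x_i\ot(y_ix_j\ot y_j-x_j\ot y_jy_i)
 =R^{12}R^{23}-R^{23}R^{13}.
\end{aligned}
\end{equation}
Thus the FS-equation reads $(d\ot I)(R)=(I\ot d)(R)=0$.

\begin{proposition}\label{down}
Let $R\in E\ot E$ solve the FS-equation, and assume that $E$ and $B=\AR$
are flat over $k$. Then $B\ot B$ embeds in $E\ot E$, and $R$ is a central
element of $B\ot B$.
\end{proposition}

\begin{proof}
By flatness of $E$ and of $B$, the sequences
$$0\to B\ot E\to E\ot E\xrightarrow{d\ot I}E\ot E\ot E,$$
$$0\to B\ot B\to B\ot E\xrightarrow{I\ot d}B\ot E\ot E$$
are exact. The first gives $R\in B\ot E$. Since $E\ot E$ is flat,
$B\ot E\ot E$ embeds in $E\ot E\ot E$, where $(I\ot d)(R)=0$. So the
second gives $R\in B\ot B$. It is central by the definition of $B$.
\end{proof}

\section{The structure theorem}\label{str}
For an algebra $A$, let $\lambda:\ A\to\End_k(A)$, $\lambda(a)(x)=ax$, be
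the regular representation. It is an injective algebra map.

\begin{proposition}\label{up}
Let $e\in A\ot A$ be central, and assume that $e\cdot a=0$ implies $a=0$.
Then $R=(\lambda\ot\lambda)(e)$ solves the FS-equation, and
$\AR=\lambda(A)$.
\end{proposition}

\begin{proof}
As $e$ is central, $d$ vanishes on $\lambda(A)$. Hence
$\lambda(A)\subseteq\AR$, and $R$ is a solution by (\ref{key}). Now take
$f\in\AR$, and put $z=(f\ot I)(e)$. Letting both sides of
$R\cdot f=f\cdot R$ act on $1\ot a$, we obtain $e\cdot f(a)=z\cdot a$.
In particular $z=e\cdot f(1)$, so that
$$e\cdot f(a)=e\cdot f(1)a$$
for all $a\in A$. Cancelling $e$ gives $f=\lambda(f(1))$.
\end{proof}

\begin{theorem}\label{main}{\rm (\cite[Theorem 4.3]{CIM})}
Let $k$ be a commutative ring, and $A$ a $k$-algebra that is finitely
generated and projective as a module. The following assertions are
equivalent:
\begin{enumerate}
\item[1)] $A$ is Frobenius (resp. separable);
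\item[2)] $A\cong\AR$ as algebras, for some solution
$R\in\End_k(A)\ot\End_k(A)$ of the Frobenius (resp. separability)
equation.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{pair} (resp. by definition), 1) means that some central
$e\in A\ot A$ satisfies (F) (resp. (S)).

$1)\Rightarrow2)$. The map $\eps\ot I$ (resp. the multiplication) sends
$e\cdot a$ to $a$, so Proposition~\ref{up} applies. The algebra map
$\lambda$ carries the normalizing condition from $e$ to $R$; for (F) we
take the functional $f\mapsto\eps(f(1))$ on $\End_k(A)$.

$2)\Rightarrow1)$. Both $\End_k(A)\cong A^*\ot A$ and $B=\AR\cong A$ are
projective, hence flat. By Proposition~\ref{down}, $R$ is a central
element of $B\ot B$. It satisfies (F) for the restriction of $\eps$ to
$B$ (resp. it satisfies (S)).
\end{proof}

\begin{remarks}\rm
1) If $A$ is free of rank $n$, then $\End_k(A)\cong{\cal M}_n(k)$, and
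Theorem~\ref{main} becomes the matrix version given in \cite{CIM}.

2) Proposition~\ref{up} reaches beyond the two classes of the theorem.
The algebra of upper triangular $2\times2$ matrices over a field is
neither Frobenius nor separable. Writing $e_{ij}$ for the matrix units,
consider $e=e_{12}\ot e_{11}+e_{22}\ot e_{12}$, a central element known
from the theory of nearly Frobenius algebras (cf. \cite{AGL}). The map
$a\mapsto e\cdot a$ sends the basis $e_{11},e_{12},e_{22}$ to the
independent tensors $e_{12}\ot e_{11}$, $e_{12}\ot e_{12}$,
$e_{22}\ot e_{12}$. So this algebra too is recovered from its solution
$(\lambda\ot\lambda)(e)$.
\end{remarks}

\section{Solutions in flat algebras}\label{flat}
Let $R$ solve the FS-equation in a flat algebra $E$. Parts 1) and 4) of
\cite[Theorem 4.1]{CIM} assert, with no hypothesis on $\AR$, that
$R\in\AR\ot\AR$, and that $\AR$ is Frobenius or separable when $R$ is
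normalized accordingly. The argument passes directly from
$R\in\AR\ot E$ and $R\in E\ot\AR$ to $R\in\AR\ot\AR$. The first assertion
and the separable half of the second can both fail.

\begin{examples}\rm
1) Let $k=\mathbb{Z}/4\mathbb{Z}$, $E={\cal M}_2(k)$ and
$R=2e_{11}\ot e_{22}$. All three products in (\ref{FS}) are zero. Define
$g\in E^*$ by $g(a)=a_{11}-a_{22}$. The coefficient of $e_{11}\ot e_{22}$
in $d(a)$ is $2g(a)$, so $g(\AR)\subseteq2k$. Therefore $g\ot g$ vanishes
on the image of $\AR\ot\AR$. As $(g\ot g)(R)=2\neq0$, the solution $R$ is
not in this image.

2) Let $K$ be a field of characteristic different from $2$, $P=K[s,t]$
and $k=K[s^2,st,t^2]$. For $u\in\{s,t\}$, the ring $P_u=P[u^{-1}]$ is
free over $k[u^{-2}]$ with basis $\{1,u\}$. So $E=P_s\times P_t$ is flat
over $k$. We embed $P$ diagonally in $E$, and put $\sigma=(s^{-1},0)$,
$\tau=(0,t^{-1})$. For $u,v,w\in\{s,t\}$, moving quadratic monomials
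across the tensor sign gives, in $P_u\ot P_v$,
$$u^{-1}\ot u=v\ot v^{-1},\qquad wu^{-1}\ot u=1\ot w,\qquad
u^{-1}\ot uw=w\ot1.$$
By the first equality we may define
$$R=\tfrac12(1\ot1+\sigma\ot s+\tau\ot t)
=\tfrac12(1\ot1+s\ot\sigma+t\ot\tau).$$
The other two give $d(s)=d(t)=0$, so $P\subseteq\AR$, and $R$ solves the
FS-equation by (\ref{key}). It also satisfies (S). If
$a=(a_s,a_t)\in\AR$, we project $a\cdot R=R\cdot a$ to $P_s\ot P_t$ and
multiply the two factors in $K(s,t)$; this yields $a_s=a_t$. Thus
$\AR=P_s\cap P_t=P$. But $P$ is not separable over $k$, because its base
change $K[s,t]/(s,t)^2$ to the field $k/(s^2,st,t^2)$ is not semisimple.
\end{examples}

The Frobenius half is correct as stated, and the separable half holds
when $E$ is finitely generated projective, in particular for matrix
algebras. We use the determinant trick \cite[Proposition 2.4]{AM}: if
$\mm$ is an ideal of $k$, $M$ a finitely generated module and $h$ an
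endomorphism with $h(M)\subseteq\mm M$, then
$h^n+\alpha_1h^{n-1}+\cdots+\alpha_n=0$ for some $n$ and
$\alpha_i\in\mm$.

\begin{proposition}
Let $E$ be an algebra and $R\in E\ot E$.
\begin{enumerate}
\item[1)] If $E$ is flat and $R$ solves the Frobenius equation, then
$\AR$ is Frobenius.
\item[2)] If $E$ is finitely generated projective and $R$ solves the
separability equation, then $\AR$ is finitely generated projective and
separable.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $B=\AR$, $L=\{(I\ot g)(R)\mid g\in E^*\}$ and
$L'=\{(g\ot I)(R)\mid g\in E^*\}$. By (\ref{key}), $L$ and $L'$ lie in
$B$, so $LB$ is a right ideal of $B$. Suppose that $1\in LB$, say
$1=\sum_j(I\ot g_j)(R)\,b_j$. Then
$$p(a)=\sum_j(I\ot g_j)(R\cdot a)\,b_j$$
maps $E$ into $LB\subseteq B$, and fixes each $b\in B$ because
$R\cdot b=b\cdot R$. So $B$ is a direct summand of the $k$-module $E$,
hence flat, and $R$ is a central element of $B\ot B$ by
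Proposition~\ref{down}.

1) Here $1=(I\ot\eps)(R)\in L$. Writing $R=\sum_i x_i\ot y_i$ in
$B\ot B$, we have $b=\sum_i x_i\eps(y_ib)$ for all $b\in B$. So $B$ has a
finite dual basis, and Lemma~\ref{pair} applies.

2) It suffices to prove that $1\in LB$. Let $\mm$ be a maximal ideal of
$k$, and write the reduction of $R$ modulo $\mm$ as $\sum_i u_i\ot v_i$,
with both families linearly independent. Functionals on $E/\mm E$ lift to
the projective module $E$, so the $u_i$ lift to $L$ and the $v_i$ to
$L'$. As $\sum_i u_iv_i=1$, there is $c\in LB$ with $1-c\in\mm E$. The
determinant trick for left multiplication by $1-c$ gives
$$(1-c)^n+\alpha_1(1-c)^{n-1}+\cdots+\alpha_n=0,\qquad\alpha_i\in\mm,$$
whence $(1+\alpha_1+\cdots+\alpha_n)1_E\in cB\subseteq LB$. The ideal
$\{\alpha\in k\mid\alpha1_E\in LB\}$ therefore lies in no maximal ideal,
and $1\in LB$.
\end{proof}

\end{document}
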